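\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pp}{\mathcal{P}}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Graphs with positive doubling measure]{Moduli of continuity of graphs with positive doubling measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a modulus of continuity admits a function whose graph has positive doubling measure if and only if it dominates $t\log^\beta(1/t)$ near zero for some $\beta>0$. We also relate the modulus to the doubling constant, as proposed by Ojala and Rajala. For doubling constant $1+\epsilon$ the best H\"older exponent is of order $\epsilon^2$, and for a large doubling constant $C$ the best $\beta$ is of order $1/\log C$. The results hold in every dimension and codimension.
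\end{abstract}

\maketitle

\section{Introduction}

We say that a Borel measure $\mu$ on $\R^d$ is \emph{doubling} with \emph{doubling constant} $C$ if
\[
0<\mu(Q_1)\le C\mu(Q_2)<\infty
\]
whenever $Q_1$ and $Q_2$ are intersecting closed cubes of equal size. All cubes have sides parallel to the axes, and $|\cdot|$ is the maximum norm. Sets that are null for every doubling measure are \emph{thin}.

Answering a question from \cite{WWW}, Ojala and Rajala \cite{OR} constructed a measure on the unit square with doubling constant below $1+\epsilon$ that gives almost all of its mass to the graph of a continuous function. They suggested studying the following problem.
\begin{quote}
How regular can $f$ be if $\graph(f)$ is charged by a doubling measure, and how does this depend on the doubling constant?
\end{quote}

To state our answers, write $d=m+n$ with $m,n\ge1$, and write points of $\R^d$ as $z=(x,y)\in\R^m\times\R^n$. Graphs are always graphs of functions $f\colon[0,1]^m\to\R^n$. We say that a class of functions \emph{exhausts} $\mu$ if
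\[
\sup_f\mu(\graph(f))=\mu([0,1]^d),
\]
where the supremum is over all $f\colon[0,1]^m\to[0,1]^n$ in the class. The first theorem replaces continuity in \cite[Theorem 1.1]{OR} by H\"older continuity with an exponent of the optimal order.

\begin{theorem}\label{thm:holder}
There is $c=c(d)>0$ such that the following hold for $0<\epsilon\le1$.
\begin{enumerate}[\rm(i)]
\item Some measure on $\R^d$ with doubling constant less than $1+\epsilon$ is exhausted by the $c\epsilon^2$-H\"older functions.
\item Every measure with doubling constant $1+\epsilon$ vanishes on the graph of every $\frac12\epsilon^2$-H\"older function.
\end{enumerate}
\end{theorem}

When the doubling constant is unrestricted, we can describe the admissible moduli completely.

\begin{theorem}\label{thm:moduli}
Let $\omega\colon(0,1]\to(0,\infty)$ be nondecreasing with $\omega(0+)=0$. There is a function $f$ with $|f(x)-f(x')|\le\omega(|x-x'|)$ for all $x\ne x'$ whose graph is not thin if and only if
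\begin{equation}\label{eq:criterion}
\liminf_{t\to0}\frac{\log(\omega(t)/t)}{\log\log(1/t)}>0.
\end{equation}
\end{theorem}

There is also a quantitative version. Call $f$ \emph{$\beta$-log-Lipschitz} if
\[
|f(x)-f(x')|\le M|x-x'|\log^\beta\frac{e}{|x-x'|}
\]
for some $M$ and all $x\neq x'$. Call a doubling measure \emph{$s$-homogeneous} if for some $A\ge1$
\begin{equation}\label{eq:homogeneous}
\mu(Q)\le A\Big(\frac{\side Q}{\side Q'}\Big)^s\mu(Q')\qquad\text{for all cubes }Q'\subset Q.
\end{equation}
Every doubling measure is $s$-homogeneous for some $s$.

\begin{theorem}\label{thm:log}
Let $s>d$ and $\beta>0$.
\begin{enumerate}[\rm(i)]
\item If $\beta>\max\{2,n/m\}/(s-d)$, then some $s$-homogeneous measure is exhausted by the $\beta$-log-Lipschitz functions.
\item If $\beta\le\max\{1,n/m\}/(s-d)$, or if $\beta<2/(s-n)$, then every $s$-homogeneous measure vanishes on every $\beta$-log-Lipschitz graph.
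\item There is $C_0=C_0(d)>1$ such that for each $C\ge C_0$ some measure with doubling constant $C$ is exhausted by the $(C_0/\log_2C)$-log-Lipschitz functions. No measure with doubling constant $C>1$ charges a $(1/\log_2C)$-log-Lipschitz graph.
\end{enumerate}
\end{theorem}

For $n\ge2m$, for example for curves in $\R^3$, parts (i) and (ii) give the exact condition $\beta>n/(m(s-d))$. For $n<2m$ they determine the critical $\beta$ within a factor of two, and show that it is asymptotic to $2/s$ as $s\to\infty$.

Lipschitz graphs are porous and hence thin, whereas a rectifiable curve need not be thin, by Garnett, Killip and Schul \cite{GKS}. The closest result to ours since \cite{OR} is due to Rossi and Shmerkin \cite[Section 4]{RS}. They showed that for each $\alpha<1$ some doubling measure charges an $\alpha$-H\"older graph, which settled \cite[Question 1.2]{OR}. They apply a projection theorem going back to Hunt and Kaloshin \cite{HK} to a set of positive measure and small box dimension (below $1/2$ in the plane). No such set exists when the doubling constant is close to one, so Theorem \ref{thm:holder} is out of reach of that method. The functions in Theorem \ref{thm:log} are $\alpha$-H\"older for all $\alpha<1$ at once. The regularity results of \cite{BGS} for inverses of typical projections do not apply here, as they need a support of small dimension. In the other direction, DiMarco \cite{D} showed that graphs of Zygmund functions are thin. These functions are $1$-log-Lipschitz, and Theorem \ref{thm:moduli} shows that their modulus of continuity alone does not force thinness.

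From \cite{OR} we take the idea of letting $y$ bias the digits of $x$, so that $y$ can be recovered from $x$. The modulus of continuity measures the delay in this recovery, and we control the delay with tools from coding theory. For Theorem \ref{thm:holder} we combine the $4$-adic weights of \cite{Kahane,OR} with Shannon's random coding \cite{Shannon}. For Theorem \ref{thm:log} we put most of the mass of each cube into one interior subcube, as in \cite{GKS,KRS}. The position of this subcube is chosen using a tree code of Schulman \cite{Schulman} and a queue of the kind used for channels with feedback, see \cite{Sahai}. The thinness of log-Lipschitz graphs with small $\beta$ for a given measure comes from removing holes at many scales, as in Wu \cite{Wu}.

For $n<2m$ our bounds on the critical $\beta$ do not meet. In the plane this leaves the following question.

\begin{question}
Let $m=n=1$ and $s>2$. The infimum of those $\beta$ for which an $s$-homogeneous measure can charge a $\beta$-log-Lipschitz graph lies between $\max\{\frac1{s-2},\frac2{s-1}\}$ and $\frac2{s-2}$. What is its value?
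\end{question}

\section{Proof of Theorem \ref{thm:holder}}

We start with a reduction that serves both constructions. Grid cubes (dyadic, $4$-adic or $N$-adic) are taken to be half-open. Hyperplanes are thin, so this does not affect their mass under a doubling measure.

\begin{lemma}\label{le:reduction}
Let $\omega\colon[0,1]\to[0,\infty)$ be continuous and increasing, with $\omega(0)=0$ and $\omega(t)/t$ nonincreasing. Let $\mu$ be doubling, let $N>1$, and let $F_k\subset[0,1)^d$ be Borel sets with $\sum_k\mu(F_k)<\infty$. Suppose that for all large $k$ and all $z,z'\in[0,1)^d\setminus F_k$,
\begin{equation}\label{eq:reduction}
|x-x'|\le N^{-k}\quad\Longrightarrow\quad|y-y'|\le\omega(N^{-k}).
\end{equation}
Then $\mu$ is exhausted by the functions that have a constant multiple of $\omega$ as a modulus of continuity.
\end{lemma}

\begin{proof}
For large $k_0$, the measure of $E=[0,1)^d\setminus\bigcup_{k\ge k_0}F_k$ is as close to $\mu([0,1]^d)$ as we wish. Let $z,z'\in E$. If $x=x'$, then \eqref{eq:reduction} gives $y=y'$. If $N^{-k-1}<|x-x'|\le N^{-k}$ with $k\ge k_0$, it gives $|y-y'|\le N\omega(|x-x'|)$. Thus $|y-y'|\le M\omega(|x-x'|)$ in all cases, with $M=\max\{N,1/\omega(N^{-k_0})\}$. Since $\omega(|x-x'|)$ is a metric on $[0,1]^m$, McShane's formula \cite{McShane}
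\[
f_l(x)=\min\Big\{1,\ \inf_{z'\in E}\big(y'_l+M\omega(|x-x'|)\big)\Big\},\qquad l=1,\dots,n,
\]
defines a function $f\colon[0,1]^m\to[0,1]^n$ with modulus $M\omega$ whose graph contains $E$.
\end{proof}

We will use Hoeffding's inequality \cite{Hoeffding}: if $S$ is a sum of $k$ independent random variables, each with values in an interval of length $\ell$, then
\begin{equation}\label{eq:hoeffding}
\mathbb P(|S-\mathbb ES|\ge t)\le2\exp\big(-2t^2/(k\ell^2)\big),\qquad t>0.
\end{equation}

\subsection{Constructing the measure}

Fix $0<\theta\le1/100$, which will be a small multiple of $\epsilon$, and put
\[
\gamma=\frac{\theta^2}{40000\,n}.
\]
For each $k$ choose a set $Y_k\subset[0,1]^n$ of at most $2^n4^{\gamma nk}$ points such that every point of $[0,1]^n$ is within $4^{-\gamma k}$ of $Y_k$. The bias of the $i$th digit of $x_1$ will be a slowly varying function $a_i(y)$.

\begin{lemma}\label{le:code}
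There are functions $a_i\colon\R^n\to[-1,1]$, $i\ge1$, such that $a_i$ is $n2^{\gamma i}$-Lipschitz and, for all large $k$ and all $y,y'\in[0,1]^n$,
\[
|y-y'|\ge2^{-\gamma k/4}\quad\Longrightarrow\quad D_k(y,y'):=\sum_{i=1}^k(a_i(y)-a_i(y'))^2\ge\frac k{10}.
\]
\end{lemma}

\begin{proof}
Let $a_i(y)=\cos(\lambda_i\cdot y+\varphi_i)$, where the $\lambda_i\in[-2^{\gamma i},2^{\gamma i}]^n$ and $\varphi_i\in[0,2\pi]$ are independent and uniformly distributed. The Lipschitz bound always holds. If $|y-y'|\ge2^{1-\gamma k/2}$ and $i\ge k/2$, then
\[
\mathbb E(a_i(y)-a_i(y'))^2=1-\prod_{l=1}^n\frac{\sin(2^{\gamma i}(y_l-y_l'))}{2^{\gamma i}(y_l-y'_l)}\ge\frac12 ,
\]
where $\sin(0)/0=1$. Hence $\mathbb ED_k(y,y')\ge k/4$, and by \eqref{eq:hoeffding} the probability that $D_k(y,y')\le k/8$ is at most $2e^{-k/512}$. We have $\sum_k(\#Y_k)^2e^{-k/512}<\infty$. By the Borel--Cantelli lemma we can therefore fix an outcome such that, for large $k$, $D_k>k/8$ for all pairs in $Y_k$ at distance at least $2^{1-\gamma k/2}$.

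Now let $y,y'\in[0,1]^n$ with $|y-y'|\ge2^{-\gamma k/4}$, and move both to nearest points of $Y_k$. For large $k$ these are at distance at least $2^{1-\gamma k/2}$. Each $a_i$ with $i\le k$ changes by at most $n2^{-\gamma k}$, so $D_k$ changes by $o(k)$, uniformly in $y$ and $y'$.
\end{proof}

For $t\in\R$ let $h_i(t)=1$ if the $i$th base $4$ digit of the fractional part of $t$ is $1$ or $2$, and let $h_i(t)=-1$ if it is $0$ or $3$. Put $W_0=1$ and
\[
W_k(t,y)=\prod_{i=1}^k\big(1+\theta a_i(y)h_i(t)\big).
\]
Let $\nu_y$ be the $1$-periodic measure on $\R$ that gives mass $4^{-k}W_k(t,y)$ to the $4$-adic interval of length $4^{-k}$ containing $t$. This mass is at most $2^{-k}$, so $\nu_y$ has no atoms. On $[0,1)$ it is a probability measure under which the digits are independent and $h_i$ has mean $\theta a_i(y)$. Our measure on $\R^d$ is
\[
d\mu(x,y)=d\nu_y(x_1)\,dx_2\cdots dx_m\,dy.
\]

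\subsection{Locating the graph}

For $z\in[0,1)^d$ and $u\in[0,1]^n$ set
\[
Z_k(z,u)=\sum_{i=1}^k\big(h_i(x_1)-\theta a_i(y)\big)a_i(u).
\]
Let $F_k$ consist of those $z\in[0,1)^d$ for which
\[
\max_{u\in Y_k}|Z_k(z,u)|\ge\frac{\theta k}{100}\qquad\text{or}\qquad\dist(x_1,4^{-k}\Z)\le16^{-k}.
\]
We estimate the first event by applying \eqref{eq:hoeffding} to $\nu_y$ for fixed $y$ and $u$. Up to a null set, the second event says that the digits $k+1,\dots,2k$ of $x_1$ are all $0$ or all $3$. Therefore
\[
\mu(F_k)\le2^{n+1}4^{\gamma nk}e^{-\theta^2k/20000}+2^{1-k}.
\]
This is summable by the choice of $\gamma$, because $\log4<2$.

Let $k$ be large and let $z,z'\in[0,1)^d\setminus F_k$ satisfy $|x-x'|\le16^{-k}$. By the Lipschitz bound on $a_i$, both $|Z_k(z,u)|$ and $|Z_k(z',u)|$ are at most $\theta k/50$ for every $u\in[0,1]^n$. The numbers $x_1$ and $x_1'$ share their first $k$ digits, so
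\[
Z_k(z',u)-Z_k(z,u)=\theta\sum_{i=1}^k(a_i(y)-a_i(y'))a_i(u).
\]
Subtracting this identity at $u=y'$ from the one at $u=y$ gives $D_k(y,y')\le4k/50<k/10$. By Lemma \ref{le:code},
\[
|y-y'|<2^{-\gamma k/4}=(16^{-k})^{\gamma/16}.
\]
This is \eqref{eq:reduction} with $N=16$ and $\omega(t)=t^{\gamma/16}$.

\subsection{The doubling constant is close to one}

Here the implied constants depend only on $d$. We first claim that
\begin{equation}\label{eq:W}
W_k(t',y')=(1+O(\theta))W_k(t,y)\qquad\text{if }|t-t'|,|y-y'|\le4^{-k}.
\end{equation}
Replacing $y$ by $y'$ changes $\log W_k$ by at most $2\theta\sum_{i\le k}n2^{\gamma i}4^{-k}=O(\theta)$. The points $t$ and $t'$ lie in equal or neighbouring $4$-adic intervals of length $4^{-k}$. After the first level at which they are separated, all their digits up to the $k$th are $0$ or $3$. So $h_i(t)\ne h_i(t')$ for at most one $i\le k$, and \eqref{eq:W} follows.

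Let $I$ be an interval of length $r\in(4^{-k-1},4^{-k}]$, $k\ge0$, and fix $y$. Then $\nu_y(I)=\lim_j\int_IW_j\,dt$. The function $W_{j+1}-W_j$ is bounded by $\theta W_j$ in absolute value and has integral zero on each $4$-adic interval of length $4^{-j}$. Hence at most two such intervals contribute to its integral over $I$, and
\[
\Big|\nu_y(I)-\int_IW_k\,dt\Big|\le\sum_{j\ge k}2\cdot4^{-j}\theta(1+\theta)^{j-k}\sup_IW_k\le16\theta r\sup_IW_k.
\]
Together with \eqref{eq:W}, this shows that a cube $Q$ of side $r$ satisfies
\[
\mu(Q)=(1+O(\theta))W_k(x_1,y)\,r^d\qquad\text{for every }(x,y)\in Q.
\]
If $r>1$, we cut $I$ into intervals with lengths in $(1/4,1]$ and obtain $\mu(Q)=(1+O(\theta))r^d$. Thus, for small $\theta$, intersecting cubes of equal size have measures in ratio $1+O(\theta)$.

Take $\theta=c_1\epsilon$ with $c_1=c_1(d)$ so small that the doubling constant is less than $1+\epsilon$. Then $\gamma/16\ge c(d)\epsilon^2$, and Lemma \ref{le:reduction} proves Theorem \ref{thm:holder}(i).

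\subsection{The exponent has the right order}

Part (ii) follows from a standard second moment estimate. Here and in Section \ref{sec:null}, $G_k$ denotes the union of the dyadic cubes of side $2^{-k}$ that meet $\graph(f)$.

Let $\mu$ have doubling constant $C=1+\epsilon$. The $2^d$ children of a dyadic cube touch each other, so their relative masses $p_l$ lie in some interval $[a,Ca]$. Summing the inequalities $(p_l-a)(Ca-p_l)\ge0$ gives
\[
\sum_lp_l^2\le(1+C)a-2^dCa^2\le2^{-d}\frac{(1+C)^2}{4C}\le2^{-d}\Big(1+\frac{\epsilon^2}4\Big).
\]
By induction, the sum of $\mu(Q)^2$ over the dyadic cubes $Q\subset G_0$ of side $2^{-k}$ is at most $2^{-dk}(1+\epsilon^2/4)^k\mu(G_0)^2$. If $f$ is $\alpha$-H\"older, $\alpha\le 1$, then $G_k$ consists of at most $M2^{k(d-n\alpha)}$ cubes, with $M$ independent of $k$. By the Cauchy--Schwarz inequality,
\[
\mu(\graph(f))^2\le M\mu(G_0)^2\big(2^{-n\alpha}(1+\epsilon^2/4)\big)^k.
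\]
For $\alpha=\epsilon^2/2$ we have $2^{n\alpha}\ge1+\alpha\log2>1+\epsilon^2/4$, so the right side tends to zero. This completes the proof of Theorem \ref{thm:holder}.

\section{Proof of Theorems \ref{thm:moduli} and \ref{thm:log}}

All the existence statements reduce to one construction.

\begin{proposition}\label{pr:main}
Let $0<\eta\le1/2$ and $R=\max\{2,n/m\}/(1-\eta)$. There is an integer $b_0=b_0(\eta,d)$ with the following property. Suppose that $b\ge b_0$ is an integer, $s>d$, $\beta>0$, and
\begin{equation}\label{eq:sigma}
\sigma:=\frac{(1-\eta)(s-d)}{R}-\frac3b>\frac1\beta .
\end{equation}
Then there is an $s$-homogeneous measure with doubling constant $3^d2^{4bs}$ that is exhausted by the $\beta$-log-Lipschitz functions.
\end{proposition}

Theorem \ref{thm:log}(i) follows by taking $\eta$ small and then $b$ large. For the first half of Theorem \ref{thm:log}(iii), take $\eta=1/2$ and $b=b_0$, and define $s$ by $3^d2^{4bs}=C$. For large $C$ we then have $s>d$ and $\sigma\ge c(d)\log_2C$, as required.

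Next suppose that $\omega$ satisfies \eqref{eq:criterion}. Then $\omega(t)\ge c\,t\log^\beta(e/t)$ on $(0,1]$ for some $c,\beta>0$. Theorem \ref{thm:log}(i), with $s$ large, gives a $\beta$-log-Lipschitz $f$ whose graph is not thin. For small $\lambda>0$ the function $\lambda f$ has modulus $\omega$. Its graph is not thin, because the map $(x,y)\mapsto(x,\lambda y)$ takes doubling measures to doubling measures.

It remains to prove the proposition and, in Section \ref{sec:null}, the statements on null graphs.

\subsection{Constructing the measure}

We need Schulman's tree codes \cite{Schulman}. For completeness we include the known proof by a random convolution.

\begin{lemma}\label{le:tree}
Let $p$ be a prime with $p^\eta>12$. There are maps $c_i\colon\{0,1\}^{\mathbb N}\to\F_p$, $i\ge0$, with $c_i(\xi)$ depending only on $\xi_1,\dots,\xi_i$, that have the following property. If $\xi$ and $\xi'$ first differ at the index $a$, then for every $t\ge1$ we have $c_i(\xi)=c_i(\xi')$ for fewer than $\eta t$ of the indices $i=a,\dots,a+t-1$.
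\end{lemma}

\begin{proof}
Let $g_0,g_1,\dots$ be independent and uniform in $\F_p$, and put $c_i(\xi)=\sum_{l=1}^ig_{i-l}\xi_l$. Writing $\zeta_l=\xi_{a+l}-\xi'_{a+l}$, the $t$ differences in question are $\sum_{l=0}^rg_{r-l}\zeta_l$ for $0\le r<t$. They depend on $\xi,\xi'$ and $a$ only through $\zeta\in\{-1,0,1\}^t$. Since $\zeta_0=\pm1$, they are independent and uniform. So at least $\eta t$ of them vanish with probability at most $2^tp^{-\eta t}$. The sum over all $\zeta$ and $t$ is at most $\sum_{t\ge1}(6p^{-\eta})^t<1$.
\end{proof}

Fix such $p=p(\eta)$ and $c_i$. Put $N=2^b$ and $B=\lceil(1-\eta)mb\rceil$, so that
\begin{equation}\label{eq:rate}
nb/B\le R.
\end{equation}
Choose $b_0\ge2$ so that $p2^B\le(N-2)^m$ for all $b\ge b_0$, and fix an injection
\[
\Psi\colon\F_p\times\{0,1\}^B\to\{1,\dots,N-2\}^m.
\]
An $N$-adic cube of \emph{level} $i$ has side $N^{-i}$. Its children are labelled by their digits $(u,v)\in\{0,\dots,N-1\}^m\times\{0,\dots,N-1\}^n$. We identify $v$ with a binary word of length $nb$.

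In each $N$-adic cube in $[0,1)^d$ we now declare one child \emph{heavy} and the others \emph{light}. At the same time we attach to each cube of level $i$ a \emph{pattern} $(\xi_1,\dots,\xi_i)\in\{0,1\}^i$ and a finite binary word $q_i$, the \emph{queue}. Both are empty for $[0,1)^d$. Suppose that a cube of level $i-1$ has pattern $\xi$ and queue $q_{i-1}$. Let $w$ be the first $B$ bits of $q_{i-1}$, padded with zeros at the end if the queue is shorter. The children inherit $\xi_1,\dots,\xi_{i-1}$, and the rest is defined as follows.

\smallskip
\textbf{The heavy child.} This is the child with $u=\Psi(c_{i-1}(\xi),w)$ and $v=(1,\dots,1)$. It has $\xi_i=0$. Its queue is obtained by deleting the first $B$ bits of $q_{i-1}$, or all bits if there are fewer.

\textbf{The light children.} Every other child $(u,v)$ has $\xi_i=1$. Its queue is $q_{i-1}$ followed by the word $v$.
\smallskip

Thus the queue stores the digits of $y$ from light steps until they have been copied into $x$, while the tree code records which steps were light. Note that a child is light if some coordinate of its digit is $0$ or $N-1$.

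Each light child receives the fraction $N^{-s}$ of the mass of its parent. The heavy child receives the remaining fraction, which lies in $[N^{-s},1]$ because $s>d$. This defines a probability measure on digit sequences under which the $\xi_i$ are independent and identically distributed, with
\[
\mathbb P(\xi_i=1)\le\delta:=N^{d-s}<1.
\]
Almost surely there are infinitely many heavy steps, so no coordinate has digits eventually equal to $N-1$. We therefore get a probability measure on $[0,1)^d$ with the prescribed masses. Let $\mu$ be its $\Z^d$-periodic extension.

\subsection{Locating the graph}

For $z\in[0,1)^d$, let $\xi_i(z)$ and $q_i(z)$ refer to the level $i$ cube containing $z$, and let $\Lambda_i(z)$ be the length of $q_i(z)$ divided by $B$. For integers $1\le t\le k$ define
\[
F_{k,t}=\Big\{z\in[0,1)^d:\ \Lambda_{k-t}(z)+2\sum_{i=k-t+1}^k\xi_i(z)\ge(1-\eta)t-R-1\Big\}.
\]

\begin{lemma}\label{le:separation}
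Let $z,z'\in[0,1)^d$ satisfy $|x-x'|\le N^{-k}$. Suppose that the first level at which they lie in different cubes is $j\le k$, and put $t=k-j+1$. Then $z$ or $z'$ belongs to $F_{k,t}$.
\end{lemma}

\begin{proof}
The two points have the same value $\Lambda$ of $\Lambda_{j-1}$. Call a step $i\in[j,k]$ \emph{shared} if it is heavy for both points. We claim that there are at most $\Lambda+R+1+\eta t$ shared steps. This suffices, since then
\[
t\le\Lambda+R+1+\eta t+\sum_{i=j}^k\xi_i(z)+\sum_{i=j}^k\xi_i(z'),
\]
and the point with the larger sum lies in $F_{k,t}$.

Let $k'\in[j-1,k]$ be maximal such that $x$ and $x'$ have the same first $k'$ digits. Let $a\ge j$ be the first index at which the patterns of $z$ and $z'$ differ, with $a=\infty$ if there is none. Step $a$ is not shared. We divide the other steps into three groups.

\emph{Steps $i>k'$.} If $k'<k$, the digits number $k'+1$ of $x$ and $x'$ differ in some coordinate. In this coordinate the points lie in neighbouring intervals of level $k$. So the digits $k'+2,\dots,k$ are $0$ for one point and $N-1$ for the other, and these steps are light. This group contains at most one shared step.

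\emph{Steps $a<i\le k'$.} At a shared step the $i$th digits of $x$ and $x'$ agree and are values of $\Psi$. Hence $c_{i-1}(\xi(z))=c_{i-1}(\xi(z'))$. By Lemma \ref{le:tree} this happens at most $\eta t$ times.

\emph{Steps $j\le i\le\min\{a-1,k'\}$.} Suppose that this group is nonempty. At step $j$ the points enter different children of one cube, with the same $\xi_j$ and the same $u$. So both children are light and their digits $v$ differ. Thus $q_j(z)$ and $q_j(z')$ have equal length and differ at some position that is at most $B\Lambda+nb$. Within the group the patterns agree, so the lengths of the queues stay equal. A light step does not move the discrepancy. At a shared step the injectivity of $\Psi$ shows that the deleted bits agree, so the discrepancy survives and moves $B$ places towards the front. By \eqref{eq:rate}, this can happen at most $\Lambda+R$ times.
\end{proof}

\begin{lemma}\label{le:tail}
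We have $\mu(F_{k,t})\le2\delta^{-2}N^{-\sigma t}$.
\end{lemma}

\begin{proof}
Let $z\in F_{k,t}$, and let $h\ge0$ be minimal such that $q_{k-t-h}(z)$ is empty. Let $\lambda$ be the number of light steps among $k-t-h+1,\dots,k-t$. The queue is nonempty after each of these $h$ steps, so each heavy one deletes exactly $B$ bits. By \eqref{eq:rate},
\[
0\le\Lambda_{k-t}(z)\le R\lambda-(h-\lambda).
\]
In particular $h\le(1+R)\lambda$ and $\Lambda_{k-t}(z)\le R\lambda$. Let $g\ge\lambda$ be the number of light steps among $k-t-h+1,\dots,k$. Since $R\ge2$, the definition of $F_{k,t}$ gives $Rg\ge(1-\eta)t-R-1$, and so
\[
g\ge g_*:=(1-\eta)t/R-2.
\]
Thus, for some nonnegative integer $g\ge g_*$, at least $g$ of the steps $i\geq 1$ with $k-t-\lfloor(1+R)g\rfloor<i\le k$ are light. For a fixed $g$ this has probability at most $2^{t+(1+R)g}\delta^g$.

As $\sigma>0$, we have $b(s-d)>3R\ge R+2$, and hence $2^{1+R}\delta\le1/2$. Summing the geometric series and using $(1+R)g_*\le2t$, we get
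\[
\mu(F_{k,t})\le2^{t+1}(2^{1+R}\delta)^{g_*}\le2\delta^{-2}\,8^t\delta^{(1-\eta)t/R}=2\delta^{-2}N^{-\sigma t}.\qedhere
\]
\end{proof}

Let $F_k$ be the union of the sets $F_{k,t}$ with $t\ge\beta\log_Nk$. By Lemma \ref{le:tail}, $\mu(F_k)$ is at most a constant times $k^{-\beta\sigma}$, which is summable by \eqref{eq:sigma}.

Let $z,z'\in[0,1)^d\setminus F_k$ satisfy $|x-x'|\le N^{-k}$. By Lemma \ref{le:separation}, they lie in a common cube of level $k-t$ for some $0\le t\le\beta\log_Nk$. Hence $|y-y'|\le k^\beta N^{-k}$. This gives \eqref{eq:reduction} for
\begin{equation}\label{eq:omega}
\omega_\beta(r)=r\big(1+\beta+\log(1/r)\big)^\beta.
\end{equation}
The function $\omega_\beta$ satisfies the assumptions of Lemma \ref{le:reduction} and is comparable to $r\log^\beta(e/r)$ on $(0,1]$.

\subsection{The measure is homogeneous}

Consider two distinct $N$-adic cubes of level $k\ge0$ whose closures meet. Let $a\ge0$ be the first level at which their ancestors differ. In some coordinate, the digits $a+1,\dots,k$ are $0$ for one cube and $N-1$ for the other, so these steps are light for both. The two masses are therefore products that differ in at most one factor, and their ratio is at most $N^s$.

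Let $Q$ be a closed cube of side $r\in(N^{-k-1},N^{-k}]$, let $z\in Q$, and let $Q_k(z)$ be the level $k$ cube containing $z$. Then $Q$ is covered by the $3^d$ level $k$ cubes equal to or touching $Q_k(z)$. It also contains a level $k+2$ descendant of one of them. Hence
\begin{equation}\label{eq:compare}
N^{-3s}\mu(Q_k(z))\le\mu(Q)\le3^dN^s\mu(Q_k(z)).
\end{equation}
For $r\ge1$, periodicity gives $\lfloor r\rfloor^d\le\mu(Q)\le(\lfloor r\rfloor+1)^d$. It follows that $3^dN^{4s}$ is a doubling constant of $\mu$.

For cubes of side at most one, \eqref{eq:homogeneous} follows from \eqref{eq:compare} and the bound $\mu(Q_k(z))\le N^s\mu(Q_{k+1}(z))$. For cubes of side at least one it follows from $s>d$. In the remaining case we insert a cube of side one between $Q'$ and $Q$. Lemma \ref{le:reduction} now completes the proof of Proposition \ref{pr:main}.

\subsection{More regular graphs are null}\label{sec:null}

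Let $\mu$ be any $s$-homogeneous measure with $s>d$, and put $\kappa=\min\{1,m/n\}$. Call an exponent $\gamma$ \emph{admissible} if
\[
\gamma=\kappa(s-d)\qquad\text{or}\qquad\gamma>(s-n)/2.
\]

\begin{lemma}\label{le:holes}
For each admissible $\gamma$ there are $c>0$ and $j_0$ such that the following holds. If $j\ge j_0$ and $k\ge0$ are integers and
\[
|f(x)-f(x')|\le2^j\max\{|x-x'|,2^{-k-3j}\}\qquad\text{for all }x,x',
\]
then $\mu(G_{k+3j})\le(1-c2^{-\gamma j})\mu(G_k)$.
\end{lemma}

\begin{proof}
Put $L=2^j$, assume $L\ge16$, and let $Q=I\times J$ be a dyadic cube of side $r=2^{-k}$. It suffices to find dyadic subcubes of side at least $r/L^3$ that miss the graph and whose union has measure at least $cL^{-\gamma}\mu(Q)$. We use that $f$ oscillates by at most $L\ell$ on any cube of side $\ell\ge r/L^3$.

\emph{The case $\gamma=\kappa(s-d)$.} Let $K$ be the power of two with $8L^\kappa\le K<16L^\kappa$, and cut $Q$ into $K^d$ equal subcubes. If $\kappa=1$, the graph meets at most $K^m(L+1)^n\le K^d/2$ of them. If $\kappa=m/n$, cut $I$ into $(KL)^m$ equal cubes. Above each of these the graph meets at most $2^n$ subcubes, so in total it meets at most $2^nK^mL^m\le K^d/2$. In both cases, by \eqref{eq:homogeneous}, the other subcubes have total measure at least
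\[
\tfrac12A^{-1}K^{d-s}\mu(Q)\ge cL^{-\gamma}\mu(Q).
\]

\emph{The case $\gamma>(s-n)/2$.} We show that the masses in two cubes, one above the other, have substantially overlapping projections. The argument is modelled on lower bounds for the error in deciding between two code words, compare \cite{SGB}. Now let $K\ge2$ be a fixed power of two, so large that $\vartheta:=A^{-1}K^{n-s}$ satisfies $\vartheta/8\ge K^{-2\gamma}$. Choose dyadic cubes $I_0\subset I$ and $J_1,J_2\subset J$ of side $r/4$ with $\dist(J_1,J_2)=r/2$. For $P\subset I_0$ put
\[
\nu_l(P)=\frac{\mu(P\times J_l)}{\mu(I_0\times J_l)},\qquad l=1,2.
\]
Let $P\subset I_0$ be dyadic, and let $P'$ be one of its $K^m$ equal subcubes. Cut $P\times J_l$ into cubes with the side of $P$. Each contains $K^n$ disjoint cubes above $P'$ that are $K$ times smaller. So \eqref{eq:homogeneous} gives $\nu_l(P')\ge\vartheta\nu_l(P)$.

Starting from $\Pp_0=\{I_0\}$, we define families $\Pp_i$ of cubes of side $K^{-i}r/4$. Given $P\in\Pp_i$, choose $\{l,l'\}=\{1,2\}$ so that $\nu_l(P)\le\nu_{l'}(P)$. For its $K^m$ subcubes $P'$ write
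\[
\pi(P')=\frac{\nu_l(P')}{\nu_l(P)},\qquad\pi'(P')=\frac{\nu_{l'}(P')}{\nu_{l'}(P)}.
\]
Put $P'$ into $\Pp_{i+1}$ if $\pi(P')\ge\pi'(P')/2$. The selected subcubes have total $\pi$-mass at least $1/2$, so the sum of $\sqrt{\pi\pi'}$ over them is at least $\sqrt\vartheta/2$. On a selected subcube the ratio $\nu_l/\nu_{l'}$ is at most $1/\vartheta$, and at least half of its value on $P$. By induction,
\[
\sum_{P\in\Pp_i}\sqrt{\nu_1(P)\nu_2(P)}\ge\Big(\frac{\sqrt\vartheta}2\Big)^i,
\qquad
\frac{\vartheta}{2^i}\le\frac{\nu_1(P)}{\nu_2(P)}\le\frac{2^i}\vartheta\quad(P\in\Pp_i).
\]
Consequently
\[
\sum_{P\in\Pp_i}\min\{\nu_1(P),\nu_2(P)\}\ge\sqrt\vartheta\,(\vartheta/8)^{i/2}\ge\sqrt\vartheta\,K^{-\gamma i}.
\]
Choose $i$ with $L\le K^i<KL$. If $j_0$ is large, the cubes $P\in\Pp_i$ have side between $r/L^3$ and $r/(4L)$. So $f$ oscillates by at most $r/4$ on $P$, and the graph misses $P\times J_1$ or $P\times J_2$. The sets missed in this way have total measure at least $\sqrt\vartheta(KL)^{-\gamma}A^{-1}4^{-s}\mu(Q)$.
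\end{proof}

Fix $M,\beta>0$ and an admissible $\gamma$. Suppose that a continuous $f$ satisfies, for some large integer $k$,
\begin{equation}\label{eq:coarse}
|f(x)-f(x')|\le Mk^\beta\max\{|x-x'|,4^{-k}\}\qquad\text{for all }x,x'.
\end{equation}
Let $j=\lceil\log_2(Mk^\beta)\rceil$. Between the levels $k$ and $2k$ we can apply Lemma \ref{le:holes} successively $\lfloor k/(3j)\rfloor$ times. This gives
\begin{equation}\label{eq:decay}
\mu(G_{2k})\le\exp\Big(-c'\,\frac{k^{1-\beta\gamma}}{\log k}\Big)\mu(G_k),
\end{equation}
with $c'>0$ independent of $k$.

Under either hypothesis of Theorem \ref{thm:log}(ii) there is an admissible $\gamma$ with $\beta\gamma\le1$. A $\beta$-log-Lipschitz function has a multiple of \eqref{eq:omega} as a modulus, so it satisfies \eqref{eq:coarse} for all $k\ge1$ with a fixed $M$. We use \eqref{eq:decay} with $k=2^i$ for all large $i$. Since $\sum1/i=\infty$, we get $\mu(\graph(f))=0$. This proves Theorem \ref{thm:log}(ii).

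Now let $\mu$ have doubling constant $C>1$. If $Q'\subset Q$ are closed cubes with $\side Q\le2\side Q'$, then $Q'$ contains the centre of $Q$. The $2^d$ cubes of the size of $Q'$ with a vertex at this centre cover $Q$, so $\mu(Q)\le2^dC\mu(Q')$. By iteration, $\mu$ is $s$-homogeneous with $s=d+\log_2C$. The second half of Theorem \ref{thm:log}(iii) thus follows from part (ii).

Finally, suppose that \eqref{eq:criterion} fails, that $f$ has modulus $\omega$, and that $\mu$ is doubling. By the preceding paragraph $\mu$ is $s$-homogeneous for some $s>d$. Take an admissible $\gamma$ and put $\beta=1/(2\gamma)$. There are arbitrarily small $t$ with $\omega(t)\le t\log^\beta(1/t)$. For such $t$, cutting the segment from $x$ to $x'$ into pieces of length at most $t$ gives
\[
|f(x)-f(x')|\le2\log^\beta(1/t)\max\{|x-x'|,t\}.
\]
This implies \eqref{eq:coarse} for the integer $k$ with $4^{-k-1}<t\le4^{-k}$, with $M$ depending only on $\beta$. By \eqref{eq:decay},
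\[
\mu(\graph(f))\le\exp\big(-c'\sqrt k/\log k\big)\mu(G_0)
\]
for arbitrarily large $k$. Hence the graph is thin, and Theorem \ref{thm:moduli} is proved.

\end{document}
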